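\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\M}{M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\SG}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\Gs}{\G_\sim^*}
\newcommand{\id}{\mathit{id}}
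\newcommand{\UPer}{U_{\mathrm{per}}}
\newcommand{\Qp}{Q^{\mathrm{per}}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\he}{^{\mathsf H}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\fdot}{{{}\cdot{}}}

\begin{document}
\begin{center}
{\Large Stability of Objective Structures:\\[1mm] A Short Proof of the General Criterion}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Schmidt and Steinbach have expressed the stability constants of an objective structure through induced representations of its symmetry group, labeled by wave vectors. We give a short, self-contained proof of their formula. One cycle of implications shows that positivity of a convolution operator can be tested equally well on periodic displacements, on summable displacements and on Bloch waves. Neither a Plancherel formula nor a parametrization of the dual space is needed. The same equivalence also gives a short proof of their general upper bound on the Hessian.
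\end{abstract}

\noindent 2020 {\em Mathematics Subject Classification.} 70C20, 70J25, 74Kxx.

\noindent {\em Key words and phrases.} Objective structures, stability, Bloch waves.

\tableofcontents

\section{Introduction}

To decide whether an equilibrium of infinitely many atoms is stable, one has to bound a quadratic form on an infinite-dimensional space. For a crystal, the Fourier transform reduces this task to a family of small matrices indexed by wave vectors. Rigorous results of this kind are due to Hudson and Ortner \cite{HO} and to Braun and Schmidt \cite{BS}. The \emph{objective structures} of James \cite{James}, which are the orbits of discrete groups of isometries, form a much wider class. They include helices and nanotubes and may have no translational symmetry at all. For groups with commuting generators, Aghaei, Dayal and Elliott \cite{ADE} block-diagonalized the Hessian by a discrete Fourier transform.

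The general case was settled by Schmidt and Steinbach \cite{SS}; see also the thesis \cite{Thesis}. They define two stability constants by comparing the Hessian, on periodic displacements, with two seminorms studied in \cite{SSKorn}. Their main result, \cite[Theorems 3.22 and 3.23]{SS}, computes these constants from the periodic irreducible representations of the group and, more explicitly, from induced representations labeled by wave vectors. Their proof starts from a Plancherel formula. It then uses the bijective parametrization of induced representations from \cite{SSDual}, both in a general and in a periodic version, changes to periodic representatives, chooses fundamental domains in which the rational wave vectors are dense, and approximates. We know of no other proof.

The purpose of this note is to prove the same result, Theorem~\ref{Theorem:main} below, without these tools. The point is that one does not have to know which representations are periodic. \emph{Any} representation gives rise to Bloch waves. These can be damped so as to become summable, and summable displacements can be periodized. Thus every representation bounds the stability constants from above. For the reverse bound it is enough that each irreducible representation is contained in one of the listed induced ones, and this is Frobenius reciprocity. The whole argument is the cycle of implications in Proposition~\ref{Proposition:cycle}.

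The passage to summable displacements also shortens the other long proof in \cite{SS}, that of the general upper bound on the Hessian \cite[Theorem 3.20]{SS}. We obtain this bound in Theorem~\ref{Theorem:bound}, with a second moment condition in place of finite range. Its proof is not needed for Theorem~\ref{Theorem:main}. The remaining results of \cite{SS} and its numerical examples are not revisited.

The devices we use are classical. Periodization and damping are concrete forms of residual finiteness and of amenability. Their abstract counterparts are Hulanicki's theorem on weak containment \cite{Hul} and the density of finite representations in the dual of a residually finite amenable group, see Lubotzky and Shalom \cite{LS}. Related arguments occur in the spectral theory of coverings \cite{KOS,LP}. Restricting to a normal subgroup and conjugating goes back to Clifford \cite{Clifford}. None of these results is invoked below. From \cite{SS} we keep the description of the Hessian by a kernel and the use of continuity in the wave vector. For Theorem~\ref{Theorem:bound} we also keep their idea of splitting off a slowly varying rotation. We estimate its energy by a ground state identity of the kind familiar from Schr\"odinger operators, cp.\ \cite{FS}.

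\section{Objective structures}

This section and the next contain the definitions from \cite{SS} that enter the statements. We use the Euclidean norm for vectors and the operator norm for matrices.

\subsection{Discrete groups of isometries and their representations}

We write isometries of $\R^d$ as $g\cdot x=L(g)x+\tau(g)$ with $L(g)\in\mathrm O(d)$. Let $\G$ be a discrete group of isometries. By the classical structure theorem \cite[A.4, Theorem 2]{Brown}, we may choose coordinates $\R^d=\R^{d_1}\times\R^{d_2}$ in which each $g\in\G$ acts orthogonally on the first factor and as $\pi(g)$ on the second, where $\pi$ is a homomorphism from $\G$ onto a $d_2$-dimensional space group $\SG$. Its kernel $\F$ is finite. Let $\T_\SG$ be the group of translations in $\SG$ and $L_\SG\subset\R^{d_2}$ its lattice. Then $\H:=\pi^{-1}(\T_\SG)$ is a normal subgroup of $\G$ of finite index.

In \cite{SS} one writes $\H=\T\F$ with a section $\T$ of $\T_\SG$, and periodicity is defined through the sets $\T^N=\{t^N\mid t\in\T\}$, where $N$ runs through the multiples of a suitable $m_0\in\N$. For these $N$,
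\begin{equation}\label{eq:TN}
\T^N\text{ is normal of finite index in }\G,\quad\text{and }\tau\circ\pi\text{ maps it injectively into }NL_\SG.
\end{equation}
A function $u$ on $\G$ is \emph{periodic} if $u(gt)=u(g)$ for all $g\in\G$ and $t\in\T^N$, for some such $N$. Its mean is $\M_gu(g):=\abs{\CC_N}^{-1}\sum_{g\in\CC_N}u(g)$, where $\CC_N$ is a set of representatives of $\G/\T^N$. The periodic maps $\G\to\R^d$ form the space $\UPer$.

\begin{Remark}\label{Remark:centre}
The existence of $m_0$, proved in \cite{SSDual}, is part of this definition, but our proofs do not depend on it. Periodicity just means invariance under some normal subgroup of finite index, since one of index $n$ contains $\T^{nm_0}$. We may therefore use the groups $\ZZ^N=\{z^N\mid z\in\ZZ\}$ instead, where $\ZZ$ is the center of $\H$ and $\abs\F$ divides $N$. Indeed, $\H$ is finitely generated and its commutators lie in $\F$. So the centralizer of each generator, and hence $\ZZ$, has finite index. Thus $\ZZ$ is a finitely generated abelian group with torsion subgroup $\ZZ\cap\F$, and $\ZZ^N$ satisfies \eqref{eq:TN}.
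\end{Remark}

\subsubsection*{Representations and wave vectors}

Representations are unitary and finite-dimensional, so they are direct sums of irreducible ones. Equivalence is denoted by $\cong$. Let $\EE$ contain one member of each equivalence class of periodic irreducible representations of $\G$. For a summable matrix-valued function $F$ on $\G$ and a representation $\sigma$ of $\G$ we set
\[\widehat F(\sigma):=\sum_{h\in\G}F(h)\otimes\sigma(h).\]
Fix representatives $s_1,\dots,s_n$ of $\G/\H$, and let $\rho$ be a representation of $\H$. The \emph{induced representation} $\Ind\rho$ assigns to $g\in\G$ the matrix whose $(i,j)$ block is $\rho(s_i^{-1}gs_j)$ if $s_i^{-1}gs_j\in\H$ and zero otherwise. For $g\in\G$, $k\in\R^{d_2}$ and $h\in\H$ let
\[(g\cdot\rho)(h):=\rho(g^{-1}hg),\qquad\chi_k(h):=\exp\bigl(2\pi\mathrm i\langle k,\tau(\pi(h))\rangle\bigr).\]
Conjugation by $g$ multiplies $\tau(\pi(h))$ by $L(\pi(g))\tr$, so that
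\begin{equation}\label{eq:conj}
g\cdot(\chi_k\rho)=\chi_{L(\pi(g))k}\,(g\cdot\rho).
\end{equation}
For irreducible $\rho,\rho'$ we write $\rho\sim\rho'$ if $g\cdot\rho\cong\chi_k\rho'$ for some $g$ and $k$. We let $\G_\rho$ consist of the isometries $k\mapsto L(\pi(g))k+l$ of $\R^{d_2}$ for which $g\cdot\rho\cong\chi_l\rho$. By \eqref{eq:conj}, $\sim$ is an equivalence relation and $\G_\rho$ is a group.

\subsection{Displacements and rigidity seminorms}

Fix $x_0\in\R^d$ with stabilizer $\G_{x_0}$. A displacement $u\colon\G\to\R^d$ moves the atom $g\cdot x_0$ to
\[y_u(g):=g\cdot x_0+L(g)\bar u(g),\qquad\text{where }\bar u(g):=\frac1{\abs{\G_{x_0}}}\sum_{s\in\G_{x_0}}L(s)u(gs).\]
This point only depends on $g\G_{x_0}$, and $\bar{\bar u}=\bar u$. The \emph{infinitesimally rigid displacements}
\begin{equation}\label{eq:rigid}
r(g)=L(g)\tr\bigl(a+S(g\cdot x_0)\bigr),\qquad a\in\R^d,\ S\in\Skew(d),
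\end{equation}
satisfy $\bar r=r$ and form a space $\II$. Those with $S\in\Skew(d_1)\oplus\{0\}$ form a subspace $\II_{0,0}$.

We fix an \emph{admissible} range $\RR\subset\G$. This is a finite set with $\RR\G_{x_0}=\RR$ and $\RR\supset\RR'\RR''$, where $\id\in\RR'\cap\RR''$, the set $\RR'$ generates $\G$, and $\aff(\RR''\cdot x_0)=\aff(\G\cdot x_0)$. In what follows, indices in parentheses are to be either all kept or all dropped. Let $P_{(0,0)}$ be the orthogonal projection of $(\R^d)^\RR$ whose kernel consists of all $v$ such that $\bar v$ is the restriction of an element of $\II_{(0,0)}$. The two seminorms on $\UPer$ are given by
\[\norm u_{\RR(,0,0)}^2:=\M_g\norm{P_{(0,0)}(u(g\fdot)|_\RR)}^2.\]
Let $g_{\RR(,0,0)}(h)\in\R^{d\abs\RR\times d}$ be the block column of $P_{(0,0)}$ belonging to $h\in\RR$, and zero for $h\notin\RR$. Then
\begin{equation}\label{eq:P}
P_{(0,0)}(u(g\fdot)|_\RR)=\sum_{s\in\G}g_{\RR(,0,0)}(s)u(gs).
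\end{equation}

\section{Energy and stability}

\subsection{Configurational energy and stability constants}

Let $\Gs$ be the set of nontrivial left cosets of $\G_{x_0}$, and let $y_0=(h\cdot x_0-x_0)_{h\in\Gs}$. The hypotheses on the potential $V\colon(\R^d)^{\Gs}\to\R$ are those of \cite[Definition 3.1 and Remark 3.2]{SS}. We need the last two only at $y_0$.
\begin{enumerate}[label=(H\arabic*)]
\item $V(Ay)=V(y)$ for all $y$ and all $A\in\mathrm O(d)$.
\item The map $z\mapsto V(y_0+z)$ is of class $C^2$ on $L^\infty(\Gs,\R^d)$.
\item The partial derivatives $\partial_hV(y_0)$ and $\partial_{h_1}\partial_{h_2}V(y_0)$ are absolutely summable, and
\[V'(y_0)z=\sum_h\partial_hV(y_0)z(h),\qquad V''(y_0)(z_1,z_2)=\sum_{h_1,h_2}z_1(h_1)\tr\partial_{h_1}\partial_{h_2}V(y_0)z_2(h_2).\]
\end{enumerate}
For $h\in\Gs$ and $s\in\G$, let $B_h(s)$ be $\abs{\G_{x_0}}^{-1}L(s)$ if $s\in h$, its negative if $s\in\G_{x_0}$, and zero otherwise. We set
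\begin{equation}\label{eq:D}
Du(g)(h):=L(h)\bar u(gh)-\bar u(g)=\sum_{s\in\G}B_h(s)u(gs).
\end{equation}
Then $(y_u(gh)-y_u(g))_{h\in\Gs}=L(g)(y_0+Du(g))$. By (H1) the \emph{configurational energy} of $u\in\UPer$, denoted by $E(\chi_\G x_0+u)$ in \cite{SS}, is
\[E(u):=\M_gV\bigl((y_u(gh)-y_u(g))_{h\in\Gs}\bigr)=\M_gV(y_0+Du(g)).\]
The \emph{stability constants} are
\[\lambda_{\mathrm a(,0,0)}:=\sup\bigl\{c\in\R\bigm|c\norm u_{\RR(,0,0)}^2\le E''(0)(u,u)\text{ for all }u\in\UPer\bigr\},\]
and the structure is \emph{stable} for the respective seminorm if $E'(0)=0$ and $\lambda_{\mathrm a(,0,0)}>0$. Finally, as in \cite[Definition 3.11]{SS}, we put
\[e_V:=\sum_h\sum_{s\in\G}\partial_hV(y_0)B_h(s),\qquad f_V(g):=\sum_{h_1,h_2}\sum_{s\in\G}B_{h_1}(s)\tr\partial_{h_1}\partial_{h_2}V(y_0)B_{h_2}(sg).\]
Since $\sum_s\norm{B_h(s)}=2$, these series converge absolutely and $f_V$ is summable.

\subsection{Main results: The stability criterion and a second order bound}

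For a Hermitian matrix $A$ and a matrix $B$ with equally many columns, let
\[\lambda_{\min}(A,B):=\sup\{c\in\R\mid A-cB\he B\ge0\}\in\R\cup\{\pm\infty\}.\]

\begin{Theorem}[{\cite[Theorems 3.22 and 3.23]{SS}}]\label{Theorem:main}
Let $R$ contain one irreducible representation of $\H$ from each class of $\sim$. For $\rho\in R$ let $K_\rho\subset\R^{d_2}$ be a set whose closure meets every orbit of $\G_\rho$. Then
\begin{align*}
\lambda_{\mathrm a(,0,0)}
&=\inf\Bigl\{\lambda_{\min}\bigl(\widehat{f_V}(\sigma),\widehat{g_{\RR(,0,0)}}(\sigma)\bigr)\Bigm|\sigma\in\EE\Bigr\}\\
&=\inf\Bigl\{\lambda_{\min}\bigl(\widehat{f_V}(\Ind(\chi_k\rho)),\widehat{g_{\RR(,0,0)}}(\Ind(\chi_k\rho))\bigr)\Bigm|\rho\in R,\ k\in K_\rho\Bigr\}.
\end{align*}
\end{Theorem}

\begin{Remark}
For computations it matters that $R$ is finite and that $K_\rho$ can be taken bounded, although the proof uses neither fact. Both are quickly seen. By Schur's lemma an irreducible $\rho$ is scalar on the central subgroup $\ZZ^{\abs\F}$ of Remark~\ref{Remark:centre}, and so agrees there with some $\chi_k$. Hence each class of $\sim$ contains a representation of the finite group $\H/\ZZ^{\abs\F}$. Moreover, $\G_\rho$ contains the translations by the lattice dual to $L_\SG$.
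\end{Remark}

In the second result $\ell(h)$ denotes the word length of $h$ in the generators $\RR'$ and their inverses. If $V$ has finite interaction range, as assumed in \cite[Theorem 3.20]{SS}, then $f_V$ has finite support and the moment condition holds.

\begin{Theorem}\label{Theorem:bound}
Suppose that $\sum_h\ell(h)^2\norm{f_V(h)}<\infty$, that $E'(0)=0$ and that $E''(0)$ is positive semidefinite. Then there is a constant $C$ such that
\[\abs{E''(0)(u,v)}\le C\norm u_{\RR,0,0}\norm v_{\RR,0,0}\qquad\text{for all }u,v\in\UPer.\]
If $\G\cdot x_0\ne\{x_0\}$, then $\lambda_{\mathrm a,0,0}\in\R$.
\end{Theorem}

\section{Proofs}

\subsection{The energy and the seminorms as quadratic forms}

We call a summable $F\colon\G\to\R^{d\times d}$ a \emph{symmetric kernel} if $F(h^{-1})=F(h)\tr$ for all $h$. Then every $\widehat F(\sigma)$ is Hermitian. We associate two forms with $F$,
\[\Qp_F(u,v):=\M_g\sum_{h\in\G}u(g)\tr F(h)v(gh),\qquad Q_F(u,v):=\sum_{g,h\in\G}u(g)\tr F(h)v(gh),\]
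the first for periodic $u,v$, the second for summable $u$ and bounded $v$. A repeated argument is written only once. Both $f_V$ and
\[p_{(0,0)}(h):=\sum_{s\in\G}g_{\RR(,0,0)}(s)\tr g_{\RR(,0,0)}(sh)\]
are symmetric kernels. Since $\sigma(h)=\sigma(s)\he\sigma(sh)$, we have
\begin{equation}\label{eq:phat}
\widehat{p_{(0,0)}}(\sigma)=\widehat{g_{\RR(,0,0)}}(\sigma)\he\,\widehat{g_{\RR(,0,0)}}(\sigma).
\end{equation}

\begin{Lemma}\label{Lemma:forms}
For $u,v\in\UPer$ we have
\begin{alignat*}{2}
E'(0)u&=\M_gV'(y_0)Du(g)&&=e_V\M_gu(g),\\
E''(0)(u,v)&=\M_gV''(y_0)(Du(g),Dv(g))&&=\Qp_{f_V}(u,v),\\
\norm u_{\RR(,0,0)}^2&=\M_g\norm{P_{(0,0)}(u(g\fdot)|_\RR)}^2&&=\Qp_{p_{(0,0)}}(u).
\end{alignat*}
The equalities on the right also hold for summable $u$ and bounded $v$, with $\sum_{g\in\G}$ and $Q$ in place of $\M_g$ and $\Qp$.
\end{Lemma}

\begin{proof}
The equalities on the left are the chain rule and the definition of the seminorms. For those on the right, insert \eqref{eq:D} or \eqref{eq:P} and expand, using (H3). All series converge absolutely. In the terms containing $u(gs)$ substitute $gs^{-1}$ for $g$, which changes neither $\M_g$ nor $\sum_g$. A second factor $v(gs')$ or $u(gs')$ is then evaluated at $gh$, where $s'=sh$. This produces the defining sums of $e_V$, $f_V(h)$ and $p_{(0,0)}(h)$.
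\end{proof}

\subsection{The stability criterion}

\begin{Proposition}\label{Proposition:cycle}
Let $R$ and $K_\rho$ be as in Theorem~\ref{Theorem:main}. For a symmetric kernel $F$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Qp_F(u)\ge0$ for all periodic $u\colon\G\to\R^d$.
\item $Q_F(u)\ge0$ for all summable $u\colon\G\to\R^d$.
\item $\widehat F(\sigma)\ge0$ for all representations $\sigma$ of $\G$.
\item $\widehat F(\Ind(\chi_k\rho))\ge0$ for all $\rho\in R$ and $k\in K_\rho$.
\item $\widehat F(\sigma)\ge0$ for all $\sigma\in\EE$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i)$\Rightarrow$(ii). The periodizations $u_N(g):=\sum_{t\in\T^N}u(gt)$ are bounded by $\norm u_1$. They converge pointwise to $u$, because by \eqref{eq:TN} each $t\ne\id$ lies in only finitely many $\T^N$. Writing out the sum in the first argument and using dominated convergence, we get
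\[0\le\abs{\CC_N}\,\Qp_F(u_N)=Q_F(u,u_N)\to Q_F(u)\qquad\text{as }N\to\infty.\]

(ii)$\Rightarrow$(iii). Let $\sigma$ have dimension $m$, and let $a\in\C^d\otimes\C^m$. For $\varepsilon>0$ the function $\varphi(g):=\mathrm e^{-\varepsilon\norm{\tau(g)}}$ is summable by \eqref{eq:TN}. We apply (ii) to the real and imaginary parts of the $m$ components of the damped Bloch wave $u(g):=\varphi(g)(I_d\otimes\sigma(g))a$ and add the results:
\[0\le\sum_{g,h}u(g)\he(F(h)\otimes I_m)u(gh)=\sum_h\Bigl(\sum_g\varphi(g)\varphi(gh)\Bigr)\,a\he(F(h)\otimes\sigma(h))a.\]
By $\norm{\tau(gh)-\tau(g)}=\norm{\tau(h)}$ and the Cauchy--Schwarz inequality, the inner sum lies between $\mathrm e^{-\varepsilon\norm{\tau(h)}}\norm\varphi_2^2$ and $\norm\varphi_2^2$. Dividing by $\norm\varphi_2^2$ and letting $\varepsilon\to0$ gives $a\he\widehat F(\sigma)a\ge0$.

(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(v). By continuity in $k$, (iv) also holds for $k\in\overline{K_\rho}$. Let $\sigma\in\EE$. Say that a representation $\rho$ of $\H$ \emph{occurs} if $J\sigma(h)=\rho(h)J$ for all $h\in\H$ and some matrix $J\ne0$. An irreducible summand of $\sigma|_\H$ occurs. If $\rho$ occurs, then so does $g\cdot\rho$, with the matrix $J\sigma(g^{-1})$. Hence some $\chi_k\rho$ with $\rho\in R$ occurs. By \eqref{eq:conj} we may replace $k$ by any point of its $\G_\rho$-orbit, and so assume that $k\in\overline{K_\rho}$.

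With $J$ belonging to $\chi_k\rho$, the map $\Phi x:=(J\sigma(s_i^{-1})x)_{i=1}^n$ satisfies
\[\Ind(\chi_k\rho)(g)\,\Phi=\Phi\,\sigma(g)\qquad\text{for all }g\in\G,\]
by the definition of $\Ind$. Since $\Phi\neq0$ and $\sigma$ is irreducible, $\Phi$ is injective. Thus $I_d\otimes\Phi$ maps eigenvectors of $\widehat F(\sigma)$ to eigenvectors of $\widehat F(\Ind(\chi_k\rho))$ with the same eigenvalue, and $\widehat F(\sigma)\ge0$.

(v)$\Rightarrow$(i). Let $u$ be $\T^N$-periodic, and let $\sigma$ be the representation of $\G$ on $\C^{\G/\T^N}$ given by $(\sigma(h)v)(g)=v(gh)$. It is equivalent to a direct sum of members of $\EE$, so $\widehat F(\sigma)\ge0$. Viewing $u$ as a vector in $\C^d\otimes\C^{\G/\T^N}$, we have $\abs{\CC_N}\,\Qp_F(u)=u\he\widehat F(\sigma)u\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
Apply Proposition~\ref{Proposition:cycle} to $F=f_V-c\,p_{(0,0)}$ with $c\in\R$. By Lemma~\ref{Lemma:forms}, the supremum of all $c$ satisfying (i) is $\lambda_{\mathrm a(,0,0)}$. By \eqref{eq:phat}, the suprema of all $c$ satisfying (v) and (iv) are the first and the second infimum in the theorem, respectively.
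\end{proof}

In view of (ii) and (iii), the same constants are obtained from summable test displacements, or from the infimum over all representations of $\G$.

\subsection{The second order bound}

\begin{proof}[Proof of Theorem~\ref{Theorem:bound}]
We write $Q=Q_{f_V}$. By Lemma~\ref{Lemma:forms} and Proposition~\ref{Proposition:cycle} we have $e_V=0$, and $Q\ge0$ on summable displacements. So $Q^{1/2}$ is a seminorm there. Constants $C$ do not depend on $u$, $\varphi$ or $g$.

\emph{Step 1: Rigid displacements solve the linearized equations.} Let $r\in\II_{0,0}$ be given by \eqref{eq:rigid}, and put $S_g:=L(g)\tr SL(g)\in\Skew(d_1)\oplus\{0\}$. As $S\tau(g)=0$, we have
\[r(g)=L(g)\tr a+S_gx_0,\qquad r(gh)=L(h)\tr\bigl(L(g)\tr a+S_g(h\cdot x_0)\bigr),\qquad Dr(g)=S_gy_0.\]
In particular, $r$ and $S_gy_0$ are bounded, and $\II_{0,0}$ is invariant under left translations. By (H1), $V'(\mathrm e^{tS_g}y_0)(\mathrm e^{tS_g}z)$ does not depend on $t$ for bounded $z$. Differentiating at $t=0$ gives $V''(y_0)(z,S_gy_0)=-V'(y_0)(S_gz)$.

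Let $v$ be summable and $\tilde v(g):=S_gv(g)$. From $S_gL(s)=L(s)S_{gs}$ and \eqref{eq:D} we get $S_gDv(g)=D\tilde v(g)$. Hence Lemma~\ref{Lemma:forms} yields
\[Q(v,r)=\sum_gV''(y_0)(Dv(g),S_gy_0)=-\sum_gV'(y_0)D\tilde v(g)=-e_V\sum_g\tilde v(g)=0.\]
This means that $\sum_hf_V(h)r(gh)=0$ for all $g$.

\emph{Step 2: The ground state identity.} By Step 1 the symmetric array $r(g)\tr f_V(g^{-1}g')r(g')$, indexed by $g,g'\in\G$, has vanishing row sums. For summable $\varphi\colon\G\to\R$ it follows that
\begin{equation}\label{eq:gs}
Q(\varphi r)=-\frac12\sum_{g,h}\bigl(\varphi(gh)-\varphi(g)\bigr)^2\,r(g)\tr f_V(h)r(gh)\le C\norm r_\infty^2\max_{s\in\RR'}\norm{\varphi(\fdot s)-\varphi}_2^2.
\end{equation}
Here we used the moment condition and $\norm{\varphi(\fdot h)-\varphi}_2\le\ell(h)\max_{s\in\RR'}\norm{\varphi(\fdot s)-\varphi}_2$.

\emph{Step 3: Local rigid approximation.} Let $u$ be summable and $\delta(g):=\norm{P_{0,0}(u(g\fdot)|_\RR)}$. Then $\delta$ is summable and $\norm\delta_2^2=Q_{p_{0,0}}(u)$. The map $v\mapsto\bar v$ on $(\R^d)^\RR$ is an average of isometries and does not increase the norm. As $\II_{0,0}$ is left invariant, for each $g$ there is therefore an $r^g\in\II_{0,0}$ with
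\[\norm{\bar u-r^g}\le\delta(g)\quad\text{at every point of }g\RR.\]
An element of $\II_{0,0}$ that vanishes on $\RR''$ is zero, since $\aff(\RR''\cdot x_0)=\aff(\G\cdot x_0)$. Finite dimensionality and left invariance thus give
\[\norm r_\infty\le C\max_{h\in\RR''}\norm{r(gh)}\qquad\text{for all }r\in\II_{0,0},\ g\in\G.\]
Consequently $g\mapsto\norm{r^g}_\infty$ is summable. For $s\in\RR'$ we have $gs\RR''\subset g\RR\cap gs\RR$, and so $\norm{r^{gs}-r^g}_\infty\le C(\delta(g)+\delta(gs))$. Expand $r^g=\sum_i\varphi_i(g)r_i$ in a fixed basis of $\II_{0,0}$ and put $w(g):=\bar u(g)-r^g(g)$. Then $w$ and the $\varphi_i$ are summable, and
\[\bar u=w+\sum_i\varphi_ir_i,\qquad\norm w_2\le\norm\delta_2,\qquad\norm{\varphi_i(\fdot s)-\varphi_i}_2\le C\norm\delta_2\quad\text{for }s\in\RR'.\]

\emph{Step 4: Conclusion.} Since $Du=D\bar u$, we have $Q(u)=Q(\bar u)$. With $Q(w)\le\norm{f_V}_1\norm w_2^2$ and \eqref{eq:gs} we obtain
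\[Q(u)^{1/2}\le Q(w)^{1/2}+\sum_iQ(\varphi_ir_i)^{1/2}\le C\,Q_{p_{0,0}}(u)^{1/2}.\]
So the kernel $C^2p_{0,0}-f_V$ satisfies (ii) of Proposition~\ref{Proposition:cycle}, and hence (i). This says that $E''(0)(u,u)\le C^2\norm u_{\RR,0,0}^2$ on $\UPer$. The bilinear bound follows from the Cauchy--Schwarz inequality for $E''(0)$.

Finally, let $\G\cdot x_0\ne\{x_0\}$. Then $\RR\cdot x_0$ contains two distinct points, and the dilation $h\mapsto L(h)\tr(h\cdot x_0)$ on $\RR$ is not annihilated by $P_{0,0}$, because no skew matrix has the eigenvalue $1$. Any periodic extension of it has positive seminorm. Thus $0\le\lambda_{\mathrm a,0,0}\le C^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADE} A.~Aghaei, K.~Dayal and R.~S. Elliott. Symmetry-adapted phonon analysis of nanotubes. \emph{J. Mech. Phys. Solids} 61 (2013), 557--578.

\bibitem{BS} J.~Braun and B.~Schmidt. Existence and convergence of solutions of the boundary value problem in atomistic and continuum nonlinear elasticity theory. \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art.~125.

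\bibitem{Brown} H.~Brown, R.~B\"ulow, J.~Neub\"user, H.~Wondratschek and H.~Zassenhaus. \emph{Crystallographic groups of four-dimensional space.} Wiley, New York, 1978.

\bibitem{Clifford} A.~H. Clifford. Representations induced in an invariant subgroup. \emph{Ann. of Math.} 38 (1937), 533--550.

\bibitem{FS} R.~L. Frank and R.~Seiringer. Non-linear ground state representations and sharp Hardy inequalities. \emph{J. Funct. Anal.} 255 (2008), 3407--3430.

\bibitem{HO} T.~Hudson and C.~Ortner. On the stability of Bravais lattices and their Cauchy--Born approximations. \emph{ESAIM Math. Model. Numer. Anal.} 46 (2012), 81--110.

\bibitem{Hul} A.~Hulanicki. Means and F{\o}lner condition on locally compact groups. \emph{Studia Math.} 27 (1966), 87--104.

\bibitem{James} R.~D. James. Objective structures. \emph{J. Mech. Phys. Solids} 54 (2006), 2354--2390.

\bibitem{KOS} T.~Kobayashi, K.~Ono and T.~Sunada. Periodic Schr\"odinger operators on a manifold. \emph{Forum Math.} 1 (1989), 69--79.

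\bibitem{LP} F.~Lled\'o and O.~Post. Existence of spectral gaps, covering manifolds and residually finite groups. arXiv:math-ph/0503005.

\bibitem{LS} A.~Lubotzky and Y.~Shalom. Finite representations in the unitary dual and Ramanujan groups. In \emph{Discrete geometric analysis}, Contemp. Math. 347, Amer. Math. Soc., 2004, 173--189.

\bibitem{SSDual} B.~Schmidt and M.~Steinbach. On discrete groups of Euclidean isometries: representation theory, harmonic analysis and splitting properties. arXiv:2107.09571.

\bibitem{SSKorn} B.~Schmidt and M.~Steinbach. Korn type inequalities for objective structures. \emph{J. Math. Pures Appl.} 204 (2025), 103779.

\bibitem{SS} B.~Schmidt and M.~Steinbach. Stability of objective structures: general criteria and applications. arXiv:2205.04849.

\bibitem{Thesis} M.~Steinbach. \emph{On the stability of objective structures.} Augsburger Schriften zur Mathematik, Physik und Informatik 38, Logos, Berlin, 2021.

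\end{thebibliography}
\end{document}
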